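\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\wt}{\mathsf{wt}}
\newcommand{\NSD}{\texttt{nsd}}
\newcommand{\MID}{\texttt{mid}}
\newcommand{\POP}{\texttt{pop}}
\newcommand{\DOM}{\texttt{dom}}
\newtheorem{new-claim}{Claim}

\begin{document}
\title{Popular Matchings with Three Choices:\\ Sharp Limits to Tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study popular matchings in graphs with strict preference lists. Faenza, Kavitha, Powers, and Zhang proved that it is NP-complete to decide whether a bipartite graph has a popular matching that is neither stable nor dominant, and whether a general graph has a popular (or a dominant) matching.

We prove that all these problems are NP-complete already in \emph{planar graphs of maximum degree three} and arbitrarily large girth. For the existence problems, the graph can moreover be made bipartite by deleting \emph{a single edge}. Both numbers are best possible. We also obtain the following:
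\begin{itemize}
\item the bipartite problem is polynomial whenever one side has lists of length at most two, which completes its classification by list lengths;
\item on any graph class that is closed under topological minors, or defined by finitely many forbidden subgraphs, each problem is polynomial if the class has bounded treewidth and NP-complete otherwise;
\item each problem is W[1]-hard in the treewidth $\omega$, and the exponent in the running time $n^{O(\omega)}$ has the optimal order under the Exponential Time Hypothesis.
\end{itemize}
\end{abstract}

\section{Introduction}

In the model of Gale and Shapley~\cite{GS62}, each node of a graph ranks its neighbors strictly, and one looks for a \emph{stable} matching. G\"ardenfors~\cite{Gar75} proposed a weaker requirement: a matching is \emph{popular} if no other matching beats it in a majority vote of the nodes. In a bipartite graph, stable matchings are smallest popular matchings, the so-called \emph{dominant} matchings are largest ones, and a matching of either kind can be found in linear time~\cite{GS62,HK13,Kav14}.

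Faenza, Kavitha, Powers, and Zhang~\cite{FKPZ} showed that tractability ends just beyond these two classes. They proved that the following problems are NP-complete.
\begin{itemize}
\item \NSD: does a given bipartite graph have a popular matching that is neither stable nor dominant?
\item \MID: does a given bipartite graph have a popular matching that is larger than its stable matchings and smaller than its dominant ones?
\item \POP\ and \DOM: does a given graph have a popular matching, respectively a dominant one?
\end{itemize}
They also solved \POP, even with edge costs, in time $O(n^{3\omega+7})$ on $n$-node graphs of constant treewidth $\omega$. Their hard instances have long preference lists and contain large complete bipartite subgraphs, so a wide gap separates the two results. In particular, they do not address markets in which every agent lists only a few partners.

\smallskip
\noindent{\bf Our Contribution.}
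Call a graph \emph{$g$-thin} if it has maximum degree at most three and girth at least $g$, and its nodes of degree three are at mutual distance at least $g$. Our main result is that, for every fixed $g$, all four problems are NP-complete on planar $g$-thin graphs (Theorems~\ref{thm:main} and~\ref{thm:room}). For \POP\ and \DOM, the graph is in addition one edge away from being bipartite. Nothing smaller is possible unless P$=$NP: all four problems are polynomial for maximum degree two, and bipartite graphs always have popular and dominant matchings.

Two dichotomies follow. If the lists on the two sides have lengths at most $d_A$ and $d_B$, then \NSD\ and \MID\ are polynomial for $\min\{d_A,d_B\}\le2$ and NP-complete otherwise (Theorem~\ref{thm:lists}). On classes closed under topological minors, and on classes with finitely many forbidden subgraphs, bounded treewidth is the only source of tractability (Theorem~\ref{thm:classes}).

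We also obtain tight running times under the Exponential Time Hypothesis (ETH). On planar graphs of maximum degree three, the complexity of \NSD\ and \MID\ is $2^{\Theta(\sqrt n)}$ (Corollary~\ref{cor:eth} and Lemma~\ref{lem:dp}). None of the four problems has an $f(\omega)n^{o(\omega)}$ algorithm, so the treewidth algorithm of~\cite{FKPZ} is optimal up to a constant factor in the exponent (Theorem~\ref{thm:tw}).

All the reductions use one family of instances, called \emph{networks}. Their popular matchings are described exactly by a system of inequalities over $\{-1,0,1\}$ (Lemma~\ref{lem:network}).

\smallskip
\noindent{\bf Background and Related results.}
Gupta, Misra, Saurabh, and Zehavi~\cite{GMSZ} proved the hardness of \POP\ independently of~\cite{FKPZ}. Their reduction is local, so it turns inputs of bounded degree into graphs of bounded degree, but these have nodes of degree four and more, and many disjoint triangles. Cseh, Faenza, Kavitha, and Powers~\cite{CFKP} gave simpler hardness proofs for \NSD, \POP, and \DOM, based on stable matchings that avoid certain augmenting paths; Section~\ref{sec:room} uses this point of view. To our knowledge, none of the four problems was known to be hard for maximum degree three, for planar graphs, or with treewidth as the parameter.

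Dense instances were studied in~\cite{CK21,BCKM}. Kavitha~\cite{Kav19} solved \POP\ in single-exponential time, and the bound for her algorithm has since been lowered to $O^*(6.463^n)$~\cite{KWY}. Treewidth lower bounds for hard variants of stable marriage were shown in~\cite{GSZ}.

We borrow several ideas. The distinction between gadgets whose dual values are $0$ and gadgets whose dual values are $\pm1$ comes from~\cite{FKPZ}. So do the use of slack dual constraints to rule out edges and the use of an odd cycle with cyclic preferences (see also~\cite{GMSZ}). Even cycles joined by unusable edges are a standard way to realize rotation posets~\cite{IL86,CR}. Our planar layout is close in spirit to the linked formulas of Pilz~\cite{Pilz}.

\smallskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:prelim} collects known facts, and Section~\ref{sec:networks} introduces networks. Section~\ref{sec:main} proves the hardness of \NSD\ and \MID. Section~\ref{sec:related} treats non-bipartite graphs and further consequences. Section~\ref{sec:tw} contains the algorithms, the dichotomies, and the treewidth lower bound.

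\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

Every graph comes with a strict ranking, at each node, of that node's neighbors. Being \emph{exposed} (unmatched) is worse than having any partner. The sides of a bipartite graph are $A$ and $B$. For matchings $M$ and $N$, let $\Delta(N,M)$ be the number of nodes that prefer $N$ minus the number that prefer $M$. The matching $M$ is \emph{popular} if $\Delta(N,M)\le0$ for all $N$. It is \emph{dominant} if, in addition, $\Delta(N,M)<0$ whenever $|N|>|M|$.

For an edge $e\notin M$, set $\wt_M(e)=2$, $0$, or $-2$ according as two, one, or none of its ends prefer $e$ to their situation in $M$. For $e\in M$, set $\wt_M(e)=0$. Edges of weight $2$ are \emph{blocking}, and $M$ is \emph{stable} if there are none. Writing $V(M)$ for the set of nodes matched by $M$, we have
\begin{equation}\label{eq:delta}
\Delta(N,M)=\sum_{e\in N}\wt_M(e)-|V(M)\setminus V(N)|.
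\end{equation}
Popularity and dominance can be tested in polynomial time (see~\cite{FKPZ}), so our four problems lie in NP.

\subsection{Combinatorial characterization}

Let $G_M$ be the subgraph formed by the edges of nonnegative weight.

\begin{theorem}[\cite{HK13,CK18}]\label{thm:char}
A matching $M$ in any graph $G$ is popular if and only if $G_M$ has
\begin{enumerate}
\item[(i)] no alternating cycle through a blocking edge,
\item[(ii)] no alternating path whose first and last edges are distinct and blocking, and
\item[(iii)] no alternating path from an exposed node whose last edge is blocking.
\end{enumerate}
A popular matching $M$ is dominant if and only if $G_M$ has no augmenting path.
\end{theorem}

We use two simple facts. The first follows from (iii), and the second from the definition of popularity.
\begin{itemize}
\item[(F1)] A popular matching matches every node that is some node's first choice.
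\item[(F2)] If $M$ is popular in $G$ and no edge of $M$ leaves the node set $U$, then the restriction of $M$ to $U$ is popular in $G[U]$.
\end{itemize}

\subsection{Dual certificates in bipartite graphs}

\begin{theorem}[\cite{KMN,Kav16}]\label{thm:witness}
A matching $M$ in a bipartite graph is popular if and only if it has a \emph{witness}: a vector $\alpha\in\{0,\pm1\}^{A\cup B}$ with $\sum_v\alpha_v=0$, with $\alpha_v\ge0$ for every exposed node $v$, and with $\alpha_a+\alpha_b\ge\wt_M(a,b)$ for every edge $(a,b)$.
\end{theorem}

Since its entries sum to zero, a witness vanishes on exposed nodes and satisfies $\alpha_a+\alpha_b=0$ on $M$. Call an edge \emph{slack} if its inequality is strict. If $N$ contains a slack edge, then (\ref{eq:delta}) gives $\Delta(N,M)<\sum_v\alpha_v=0$. Hence:
\begin{itemize}
\item[(F3)] An edge that is slack for some witness of some popular matching belongs to no popular matching.
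\end{itemize}

\begin{lemma}[see \cite{CFKP}]\label{lem:nested}
In a bipartite graph, if $S$ is stable, $M$ is popular, and $D$ is dominant, then $V(S)\subseteq V(M)\subseteq V(D)$.
\end{lemma}

\section{Networks and their popular matchings}\label{sec:networks}

\subsection{The gadgets}

A network is a bipartite instance made of disjoint gadgets joined by paths. There are three kinds of gadgets.

\smallskip
\noindent{\em Blocks.}
A \emph{block} is a bipartite instance with the following properties.
\begin{itemize}
\item[(B1)] It has a perfect matching that gives every node of $A$ its first choice (the \emph{$A$-best} matching), and likewise a \emph{$B$-best} perfect matching.
\item[(B2)] For every perfect matching $M$, all its edges have $\wt_M=0$.
\item[(B3)] For every perfect matching $M$, any node of $A$ and any node of $B$ are joined by an alternating path whose first and last edges are in $M$.
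\end{itemize}
A single edge is a block. So is a \emph{ring}, by which we mean an even cycle in which every node prefers its successor to its predecessor. No other blocks are needed before Section~\ref{sec:lower}.

\smallskip
\noindent{\em Switches.}
A \emph{switch} $s$ is a path $v_{-2m},\dots,v_{-1},v_1,\dots,v_{2m}$ with $v_1\in A$ and $v_{-1}\in B$. The nodes $v_{-1}$ and $v_1$ prefer each other. Every other inner node prefers the neighbor closer to the \emph{central edge} $(v_{-1},v_1)$. The \emph{positive half} of $s$ is $s^+=\{v_1,\dots,v_{2m}\}$, and the other nodes form the \emph{negative half} $s^-$.

Exactly two matchings of a switch cover all its inner nodes. The switch is \emph{off} if it carries the one containing the central edge; then its two ends are exposed and all its edges have weight $0$. It is \emph{on} if it carries its perfect matching; then the central edge is blocking and all its other edges have weight $0$.

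\smallskip
\noindent{\em Pins.}
A \emph{pin} is a single node of $B$. Blocks, halves of switches, and pins are collectively called \emph{terms}.

\smallskip
\noindent{\em Links.}
A \emph{link} is a path $p_0,p_1,\dots,p_{2h+1}$ with $h\ge0$ that joins a node of $A$ and a node of $B$ in different terms. Neither of these is an end of a switch. Each inner node $p_i$ is a new node of degree two that prefers $p_{i-1}$ to $p_{i+1}$.

The end $p_0$ is the \emph{base}. It is not a pin, and it ranks the link below all its neighbors in its gadget. The end $p_{2h+1}$ is the \emph{port}. If the port ranks the link above all its neighbors in its gadget, the link is \emph{permanent}. Otherwise it is \emph{conditional}; we then require that the port lie in a block, and we say that this block \emph{controls} the link. In a ring, a port always ranks a conditional link between its two ring neighbors.

We view a link as an arc $\tau\to\tau'$ from the term of its end in $B$ to the term of its end in $A$.

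\begin{definition}
A \emph{network} is a disjoint union of gadgets together with a set of links such that
\begin{itemize}
\item[(N1)] the permanent links form an acyclic digraph on the terms, and
\item[(N2)] no permanent link leaves a positive half or enters a negative half.
\end{itemize}
\end{definition}

\subsection{Popular matchings in a network}

A matching is \emph{standard} if it consists of a perfect matching of each block, the on or off matching of each switch, and the edges $(p_1,p_2),\dots,(p_{2h-1},p_{2h})$ of each link. A link is then \emph{active} if its port prefers it to its situation in the matching. Permanent links are always active.

The last edge of a link has weight $0$ if the link is active and $-2$ otherwise. Its other edges have weight $0$. Thus the only blocking edges of a standard matching are the central edges of the switches that are on.

\begin{definition}
A \emph{configuration} is a standard matching together with a \emph{level} $\ell(\tau)\in\{-1,0,1\}$ for each term $\tau$, such that:
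\begin{itemize}
\item pins have level $0$;
\item $(\ell(s^+),\ell(s^-))$ is $(1,-1)$ if the switch $s$ is on, and $(0,0)$ if it is off;
\item every link $\tau\to\tau'$ is \emph{satisfied}, that is, it is inactive or $\ell(\tau)\le\ell(\tau')$.
\end{itemize}
\end{definition}

Once the levels are fixed, the matching in a block affects only the links that it controls. So these matchings can be chosen independently, using the next lemma.

\begin{lemma}\label{lem:rules}
Fix the levels of all terms.
\begin{enumerate}
\item[(a)] A block of level $\pm1$ has a perfect matching that satisfies all links it controls.
\item[(b)] A ring of level $0$ has such a matching if and only if it does not control both a link coming from level $1$ and a link going to level $-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the links that a block controls, the $B$-best matching makes the outgoing ones inactive, and the $A$-best matching makes the incoming ones inactive. Links entering level $1$ or leaving level $-1$ are always satisfied. This proves (a). A ring has just two perfect matchings. One activates exactly the incoming links that it controls, and the other exactly the outgoing ones. This proves (b). \qed
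\end{proof}

Every network has the following configurations. In a \emph{zero configuration}, all switches are off, all levels are $0$, and the blocks carry arbitrary perfect matchings; its matching is stable. In the \emph{top configuration}, all switches are on, and every block has level $1$ and carries its $B$-best matching. Here the permanent links are satisfied because, by (N2), they all enter level $1$.

\begin{lemma}\label{lem:network}
A matching in a network is popular if and only if it is the matching of a configuration. Given a configuration, its matching has a witness that equals $\ell(\tau)$ on $\tau\cap A$ and $-\ell(\tau)$ on $\tau\cap B$ for every term $\tau$.
\end{lemma}
\begin{proof}
Given a configuration, assign to each gadget node the level of its term, and to each inner node of a link the level of its base. Let $\alpha$ be the level on $A$ and minus the level on $B$. Then $\alpha$ vanishes on exposed nodes. Its sum over the ends of an edge is $2$ for the central edge of a switch that is on, $\ell(\tau')-\ell(\tau)$ for the last edge of a link $\tau\to\tau'$, and $0$ for all other edges. Comparing with the weights above, we see that $\alpha$ is a witness.

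Conversely, let $N$ be popular. By Lemma~\ref{lem:nested}, applied to a zero configuration, $N$ matches all nodes except possibly pins and ends of switches. So on each link, $N$ contains either the standard edges or exactly the other edges. In the second case we call the link \emph{used}. We show that no link is used.
\begin{itemize}
\item For a conditional link, take a zero configuration in which the port gets its first choice within its block. The last edge of the link is slack, so the link is not used, by (F3).
\item For a permanent link leaving a pin or a negative half, the last edge is slack in the top configuration. So this link is not used either.
\item By (N2), every remaining link is a permanent link leaving a block. Suppose one is used, and choose it so that its tail $\tau$ is first in a topological order given by (N1). A node of $\tau\cap B$ is matched outside $\tau$. Since $|\tau\cap A|=|\tau\cap B|$ and all these nodes are matched, a node of $\tau\cap A$ is matched outside $\tau$ too. So a used link enters $\tau$, contradicting the choice of $\tau$.
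\end{itemize}

Hence $N$ is standard. Let $\alpha$ be a witness of $N$; we read the levels from it. Consider an alternating path from $x$ to $y$ whose edges all have weight $0$. Adding the inequalities of its non-matching edges and subtracting the equalities of its matching edges, we get $\alpha_x+\alpha_y\ge0$ if both end edges are outside $N$, and $\alpha_x+\alpha_y\le0$ if both are in $N$.

In a block, (B2) and (B3) therefore give $\alpha_a+\alpha_b\le0$ for all $a\in A$ and $b\in B$. As $\alpha$ sums to zero over the block, equality always holds. Let the level of the block be the common value of the $\alpha_a$.

In a switch that is on, the blocking edge forces $\alpha_{v_{\pm1}}=1$. This successively forces $\alpha_{v_{\pm2}}=-1$, $\alpha_{v_{\pm3}}=1$, and so on. In a switch that is off, the non-matching edges form a perfect matching of weight $0$, and $\alpha$ sums to zero over the switch. So all its edges are tight, and $\alpha$ vanishes on the switch because it vanishes at the ends. Pins are exposed and have value $0$.

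Thus $\alpha$ has the stated form on every term. Finally, an active link $\tau\to\tau'$ is an alternating path of weight-$0$ edges with both end edges outside $N$. Hence $\ell(\tau')-\ell(\tau)\ge0$. \qed
\end{proof}

\subsection{Ties, couplings, and spines}

For a ring $z$ and terms $x,y$, let $T(x,z,y)$ denote a pair of conditional links $x\to z$ and $z\to y$, both controlled by $z$. By Lemma~\ref{lem:rules}, it imposes the constraint
\begin{equation}\label{eq:T}
(\ell(x),\ell(z),\ell(y))\ne(1,0,-1),
\end{equation}
and it imposes nothing more if $z$ controls no other link.

To \emph{tie} a ring $w$ to a switch $s$ is to add $T(s^+,w,s^-)$ and the permanent links $s^-\to w\to s^+$. This imposes
\begin{equation}\label{eq:tie}
\ell(w)=\pm1\ \text{ if $s$ is on},\qquad \ell(w)=0\ \text{ if $s$ is off}.
\end{equation}
If all links controlled by $w$ belong to ties, then by Lemma~\ref{lem:rules} these ties impose nothing more. To \emph{couple} two rings is to tie both to a new switch.

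A \emph{spined network} is a network without pins in which we distinguish a path $z_1\to\dots\to z_k$ of permanent links between blocks, called its \emph{spine}. A configuration is \emph{good} if all switches are on and all the $z_i$ have level $0$. A network is \emph{coherent} if, in each configuration, the switches are all on or all off.

\section{Popular matchings that are neither stable nor dominant}\label{sec:main}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:main}
For every fixed $g$, the problems \NSD\ and \MID\ are NP-complete on planar bipartite $g$-thin graphs.
\end{theorem}

We first relate both problems to good configurations. We then encode a planar formula as a spined network, and finally we draw that network in the plane.

\subsection{Good configurations and desired matchings}

Let $W$ be a coherent spined network, and let $w$ be a ring of $W$ that is tied to a switch. Form the network $G(W)$ by adding a pin $o$, a switch $t$, the permanent links $o\to z_1$ and $z_k\to t^+$, and $T(t^+,w,t^-)$.

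\begin{lemma}\label{lem:close}
The following are equivalent: (a) $W$ has a good configuration; (b) $G(W)$ is a yes-instance of \MID; (c) $G(W)$ is a yes-instance of \NSD.
\end{lemma}
\begin{proof}
Assume (a). Then $\ell(w)=\pm1$, so by Lemma~\ref{lem:rules}(a) the same levels give a configuration of $G(W)$ with $t$ off. Its matching is popular and exposes three nodes. The top configuration exposes one node, and a zero configuration exposes at least five. This gives (b), which implies (c).

Assume (c), and take a configuration of a matching $M$ that is popular but neither stable nor dominant. If the switches of $W$ are off, then $\ell(w)=0$ by (\ref{eq:tie}), so $t$ is off by (\ref{eq:T}), and $M$ is stable. Hence, by coherence, they are all on. If $t$ is on as well, then only $o$ is exposed, so $M$ is a maximum matching and therefore dominant. Hence $t$ is off, and
$0=\ell(o)\le\ell(z_1)\le\dots\le\ell(z_k)\le\ell(t^+)=0$. This gives (a). \qed
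\end{proof}

\subsection{The reduction}

We reduce from Planar 3-SAT~\cite{Lic}. The input is a CNF formula $\phi$ with at most three literals per clause, on distinct variables, whose variable--clause incidence graph is planar. We normalize $\phi$ in three steps, each of which preserves planarity.
\begin{enumerate}
\item While the incidence graph is disconnected, add a clause $X\vee Y\vee Z$, where $X$ and $Y$ lie in different components and $Z$ is new.
\item Replace each clause $L_1\vee L_2\vee L_3$ whose literals have the same sign by $(L_1\vee L_2\vee L)\wedge(\neg L\vee L_3)$. Here $L$ is a literal of the opposite sign on a new variable.
\item Now every clause has a literal $L$ whose removal leaves at most one negative and at most one positive literal. Pad the clause to the form $\neg X\vee L\vee Y$ using new variables, and mark the added literals as \emph{void}.
\end{enumerate}
The original formula is satisfiable if and only if some assignment makes a non-void literal true in every clause. Let $\Gamma$ be a plane drawing of the resulting incidence graph.

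\begin{lemma}\label{lem:curve}
One can find in polynomial time a simple closed curve $\gamma$ that separates the variables from the clauses and crosses every edge of $\Gamma$ exactly once.
\end{lemma}
\begin{proof}
For each clause $C$ and each two of its variables $X,Y$, draw an auxiliary edge from $X$ to $Y$ alongside the path $X,C,Y$. Since $C$ has degree three, any two of its edges are consecutive around it, so this creates no crossings. The auxiliary edges connect all variables. Take a spanning tree of them, and let $\gamma$ be the boundary of a thin neighborhood of this tree. \qed
\end{proof}

Number the edges of $\Gamma$ as $e_1,\dots,e_k$ in their order along $\gamma$. The arc of $\gamma$ from $e_k$ to $e_1$ is the \emph{gap}. The network $W_\phi$ consists of the following parts.

\smallskip
\noindent{\em Variables.} There is a ring $w_X$ for each variable $X$.

\smallskip
\noindent{\em Clauses.} For $C=\neg X\vee L\vee Y$ there are rings $x_C,r_C,y_C$, which represent the three literals in this order. We add $T(x_C,r_C,y_C)$, and we couple $x_C$ with $y_C$.

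\smallskip
\noindent{\em Occurrences.} Suppose that $e_i$ is an occurrence of the variable $X$, represented in its clause by the ring $\rho_i$. We add a ring $z_i$ and the links in the following table. The single arrows are permanent links.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
 & always & \ if $\rho_i=r_C$\ \ & \ if the literal is void\\ \hline
positive literal\ \ & \ $T(\rho_i,z_i,w_X)$\ \ & $z_i\to\rho_i$ & $\rho_i\to z_i$\\
negative literal & $T(w_X,z_i,\rho_i)$ & $\rho_i\to z_i$ & $z_i\to\rho_i$
\end{tabular}
\end{center}
We also add the permanent links $z_1\to\dots\to z_k$, which form the spine.

\smallskip
\noindent{\em Further couplings.} Let $i<k$. If $e_i$ and $e_{i+1}$ have different variables, we couple the rings of these variables. If they have different clauses $C$ and $C'$, we couple one of $x_C,y_C$ with one of $x_{C'},y_{C'}$. Finally, for $e_1=(X,C)$, we couple $w_X$ with one of $x_C,y_C$; this coupling is the \emph{bridge}. The choices between $x_C$ and $y_C$ matter only for the drawing and are made below.

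\smallskip
Condition (N2) clearly holds. The permanent links between rings form a tree when directions are ignored, so (N1) holds too. The couplings connect all the rings $w_X,x_C,y_C$, so $W_\phi$ is coherent by (\ref{eq:tie}).

For use in Section~\ref{sec:room}, let $W'_\phi$ be $W_\phi$ without the bridge. In $W'_\phi$, each of the rings $w_X,x_C,y_C$ is still tied to a switch.

\begin{lemma}\label{lem:sat}
$W_\phi$ has a good configuration if and only if the original formula is satisfiable. The same holds for $W'_\phi$.
\end{lemma}
\begin{proof}
Turn all switches on and put the spine at level $0$. Let $\varepsilon_i=\pm1$ be the sign of the literal $e_i$, and say that $\rho_i$ \emph{fires} if $\ell(\rho_i)=\varepsilon_i$. By (\ref{eq:T}) and (\ref{eq:tie}), levels for the remaining rings extend to a configuration exactly when the following hold:
\begin{enumerate}
\item all $w_X,x_C,y_C$ have level $\pm1$ (the ties);
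\item each $r_C$ fires or has level $0$, and no ring of a void literal fires (the permanent links in the table);
\item if $\rho_i$ fires, then the ring of its variable has level $\varepsilon_i$ (the links controlled by $z_i$);
\item $(\ell(x_C),\ell(r_C),\ell(y_C))\ne(1,0,-1)$ for every clause $C$.
\end{enumerate}
Given conditions 1 and 2, condition 4 says that at least one ring of each clause fires. So if the conditions hold, declaring $X$ true when $\ell(w_X)=1$ makes a non-void literal true in every clause.

Conversely, given such an assignment, set $\ell(w_X)=\pm1$ accordingly. In each clause, start from the levels $(1,0,-1)$ and change one of them so that the ring of a true non-void literal fires. Then all four conditions hold. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:draw}

Build $G(W_\phi)$, taking for $w$ the ring of the variable of $e_k$. By Lemmas~\ref{lem:close} and~\ref{lem:sat}, it remains to make this graph planar and $g$-thin.

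The \emph{diagram} of a network is the multigraph on its terms with an edge for each link and an edge $s^+s^-$ for each switch $s$. We first draw the diagram, treating each clause as a point and each coupling as a curve.

Place $z_i$ where $e_i$ crosses $\gamma$. Draw the links from the table along $e_i$, and the spine along $\gamma$, avoiding the gap. A coupling arising from $e_i$ and $e_{i+1}$ follows $e_i$ towards $\gamma$, runs beside $\gamma$, and returns along $e_{i+1}$, without crossing $\gamma$. Each side of each half of an edge $e_i$ is used by at most one such curve, so there are no crossings. The sides of $e_1$ and $e_k$ that face the gap are still free. Draw the bridge along the free side of $e_1$. Draw the path $z_k,t^+,w$ and the triangle $t^+,t^-,w$ on the free side of $e_k$. The pin is a leaf at $z_1$.

Next, expand each clause point into the triangle $x_C,r_C,y_C$. The corner $r_C$ receives only the links along its own edge of $\Gamma$. The other curves at the point are split into two intervals, one containing the links of $x_C$ and the other those of $y_C$. This decides where each coupling ends. Last, replace each coupling curve, between rings $w'$ and $w''$, by a narrow four-cycle $w',s^+,w'',s^-$ with doubled edges and the chord $s^+s^-$. The diagram is now drawn without crossings. Note that in the induced drawing for $W'_\phi$, the gap is free, so an edge $z_1z_k$ could be added.

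To pass from the diagram to the graph, give every link an odd length at least $g$. Make every ring and switch so long that it has length at least $g$ and that the ends of its links can be placed at mutual distance at least $g$, on the required sides of the bipartition, and in the order prescribed by the drawing. For a permanent link, either end other than a pin may serve as the base. The resulting graph is planar, bipartite, and $g$-thin, and it has $O(gk)$ nodes. \qed

\section{Related hardness results}\label{sec:related}

\subsection{Popular and dominant matchings in almost bipartite graphs}\label{sec:room}

\begin{theorem}\label{thm:room}
For every fixed $g$, the problems \POP\ and \DOM\ are NP-complete on planar $g$-thin graphs that become bipartite when one edge is deleted. For \DOM, this holds even if the graph has a stable matching.
\end{theorem}

Let $W$ be any spined network, and let $\lambda\ge3$ be odd. We build a graph $H=H(W)$ from $W$ as follows.
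\begin{itemize}
\item Add a cycle $Q$ of odd length $5\lambda$ in which every node prefers its successor to its predecessor. Mark nodes $c,b,a$ in this cyclic order, so that the arcs from $c$ to $b$, from $b$ to $a$, and from $a$ to $c$ have lengths $2\lambda$, $\lambda$, and $2\lambda$.
\item Join $b$ to a node of $z_1\cap A$, and $a$ to a node of $z_k\cap B$, by paths of length $\lambda$. These \emph{new links} carry the preferences of permanent links with bases $b$ and $a$. Their ports rank them first.
\item Add a path $c,u,u',u''$. The node $c$ ranks $u$ between its successor and its predecessor. The nodes $u$ and $u'$ are each other's first choice.
\end{itemize}
Let $H'=H'(W)$ be obtained from $H$ by deleting $u''$ and letting $u$ prefer $c$ to $u'$. Deleting one edge of $Q$ between $c$ and $b$ makes either graph bipartite, with $a\in A$ and $b\in B$.

Let $K$ consist of the edge $(c,u)$, the perfect matching of the path $Q-c$, and the standard edges of the two new links. In any matching that contains $K$ and a standard matching of $W$, all edges of $Q$ and of the new links have weight $0$. The edge $(u,u')$ is then blocking in $H$. In $H'$ it has weight $0$, and $u'$ is exposed. In particular, $K$ and a zero configuration give a stable matching of $H'$.

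\begin{lemma}\label{lem:complete}
If $W$ has a good configuration, then $H$ and $H'$ have dominant matchings.
\end{lemma}
\begin{proof}
Let $M$ be the matching of a good configuration, which is perfect on $W$, and let $\alpha$ be its witness from Lemma~\ref{lem:network}. Let $M^*$ be $M\cup K$, together with $(u',u'')$ in the case of $H$. This is a maximum matching, so it suffices to prove that it is popular.

Let $Z$ consist of the nodes of $Q$, the inner nodes of the new links, and the nodes of $W$ on which $\alpha$ vanishes. The last group is paired up by $M$, so $|Z|$ is odd. Define $\beta=-1$ on $Z$, $\beta=\alpha$ on the rest of $W$, and $\beta_u=1$. In $H$, put $\beta_{u'}=1$ and $\beta_{u''}=-1$. In $H'$, put $\beta_{u'}=0$. In both cases $\sum_v\beta_v=1-|Z|$.

An edge $(x,y)$ inside $Z$ has weight at most $0=\beta_x+\beta_y+2$. This covers $Q$ and the new links, because the spine has level $0$. Every other edge $(x,y)$ has weight at most $\beta_x+\beta_y$. This is immediate for the edges at $u$ and $u'$, and for edges of $W$ disjoint from $Z$. For an edge of $W$ with $x\in Z$ and $y\notin Z$, the weight is even and at most the odd number $\alpha_y$, so it is at most $\alpha_y-1=\beta_x+\beta_y$.

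We have $\beta\ge-1$ everywhere, and $\beta=0$ on any node exposed by $M^*$. A matching $N$ has at most $(|Z|-1)/2$ edges inside $Z$. So (\ref{eq:delta}) gives $\Delta(N,M^*)\le\sum_v\beta_v+|Z|-1=0$. \qed
\end{proof}

\begin{lemma}\label{lem:sound}
If $H$ has a popular matching, or $H'$ has a dominant matching, then $W$ has a good configuration.
\end{lemma}
\begin{proof}
Let $N$ be such a matching. We will use the following symmetry. Exchanging the names $A$ and $B$ reverses all links and swaps the halves of each switch, so it turns $W$ into a spined network with the reversed spine.

\begin{new-claim}
$K\subseteq N$.
\end{new-claim}
By (F1), $N$ matches all nodes of $Q$ and all inner nodes of the new links. As $Q$ is odd, one or three of $a,b,c$ are matched outside $Q$. Three is impossible, since the $2\lambda-1$ nodes strictly between $c$ and $b$ would be matched among themselves. If only $c$ is matched outside $Q$, then $K\subseteq N$.

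Suppose that only $b$ is matched outside $Q$. Let $f$ be the predecessor of $b$ on $Q$, and let $f'$ be the predecessor of $f$. Then $(f,f')\in N$, and the inner nodes of the link at $a$ are matched among themselves. Let $U$ consist of $f$, $f'$, and all nodes of $W$ and of the link at $b$. By (F2), the restriction of $N$ to $U$ is popular in the instance induced on $U$.

This instance is a network. It arises from $W$ by adding the one-edge block $\{f,b\}$, the pin $f'$, and permanent links $f'\to\{f,b\}\to z_1$ with bases $f$ and $b$. The restriction of $N$ is not standard, which contradicts Lemma~\ref{lem:network}. The case of $a$ follows by the symmetry. \hfill$\lozenge$

\smallskip
By (F2) and Lemma~\ref{lem:network}, the restriction $M$ of $N$ to $W$ is standard. A \emph{route} is a directed path of links that are active in $M$, all of whose inner terms are blocks. Let $P$ be the set of blocks reached by a route from a positive half. Let $R$ be the set of blocks with a route to a negative half.

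\begin{new-claim}\label{cl:routes}
No block of the spine lies in $P\cup R$.
\end{new-claim}
Suppose that some $z_i$ lies in $R$. Then there is a route from $z_1$ to a negative half $s^-$. We construct an alternating path of edges of nonnegative weight.

Start with $u',u,c$, and continue to $b$ along the arc of $Q$ of even length. We arrive by an edge of $N$. Follow the new link to $z_1$, and then follow the route. Each block on it is entered in $A$ and left in $B$, so we can cross it using (B2) and (B3). We reach a node of $s^-\cap A$, that is, a node $v_{-2j}$, by an edge outside $N$. If $s$ is off, continue outwards to the exposed end of $s$. If $s$ is on, continue inwards and finish with the blocking central edge.

In $H$ this path starts with a blocking edge, and in $H'$ it starts at an exposed node. In each case it contradicts Theorem~\ref{thm:char}. The argument for $P$ is symmetric, using $a$ and $z_k$. \hfill$\lozenge$

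\smallskip
Now turn all switches on. Give level $1$ to the blocks in $P$, level $-1$ to those in $R\setminus P$, and level $0$ to the others. By Claim~\ref{cl:routes}, the spine has level $0$. Keep $M$ on the blocks of level $0$, and match the other blocks as in Lemma~\ref{lem:rules}(a).

Suppose that a link $\tau\to\tau'$ is not satisfied. It is permanent or controlled by a block of level $0$, so it was active in $M$. There are two cases.
\begin{itemize}
\item $\ell(\tau)=1$. If $\tau'$ were a block, it would lie in $P$ and the link would be satisfied. So $\tau'$ is a negative half. Then the link is not permanent, by (N2), and neither of its terms has level $0$. This is a contradiction.
\item $\ell(\tau)=0$ and $\ell(\tau')=-1$. Then $\tau$ is a block in $R$, contradicting $\ell(\tau)=0$.
\end{itemize}
So we have a good configuration. \qed
\end{proof}

To prove Theorem~\ref{thm:room}, take $W=W'_\phi$ and $\lambda\ge g$. Realize $W$ as in Section~\ref{sec:draw}, with the extra edge $z_1z_k$ drawn in the gap, and replace this edge by the new links, the cycle $Q$, and the path at $c$. The graphs $H$ and $H'$ are then planar and $g$-thin. Lemmas~\ref{lem:sat}, \ref{lem:complete}, and~\ref{lem:sound} complete the proof. \qed

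\subsection{Running times and weighted problems}

\begin{corollary}\label{cor:eth}
Assume ETH. None of the four problems can be solved in time $2^{o(n)}$ on graphs of maximum degree three, or in time $2^{o(\sqrt n)}$ on planar such graphs.
\end{corollary}
\begin{proof}
For formulas of size $n$, these bounds hold for 3-SAT and Planar 3-SAT, respectively~\cite[Chapter~14]{Cygan}. Our graphs have size linear in the formula. Planarity was used only for the drawing, so the reductions apply to all formulas, with the edges $e_i$ in any order. \qed
\end{proof}

The inapproximability result of~\cite{FKPZ} also carries over. The factor $1/2$ below is tight, by the approximation algorithm given there.

\begin{corollary}
Fix $g$, and assume P$\ne$NP. In planar bipartite $g$-thin graphs with edge weights in $\{0,1\}$, no polynomial-time algorithm approximates the maximum weight of a popular matching to a factor better than $1/2$, or the minimum weight to any factor.
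\end{corollary}
\begin{proof}
Let $s$ be a switch of $W_\phi$. By the proof of Lemma~\ref{lem:close}, $G(W_\phi)$ has a popular matching with $s$ on and $t$ off if and only if $\phi$ is satisfiable. Put weight $1$ only on the edge $(v_1,v_2)$ of $s$ and on the central edge of $t$. The maximum is then $2$ if $\phi$ is satisfiable, and $1$ otherwise. If the roles of $s$ and $t$ are exchanged, the minimum is $0$ exactly when $\phi$ is satisfiable. \qed
\end{proof}

\section{Short lists and bounded treewidth}\label{sec:tw}

\subsection{The dichotomy for list lengths}

\begin{lemma}\label{lem:dp}
Let $G$ be bipartite with maximum degree $\delta\ge2$. Let $D$ be a dominant matching, and let $\omega$ be the treewidth of $G[V(D)]$. Then \NSD\ and \MID\ can be solved in time $\delta^{O(\omega)}n^{O(1)}$. In particular, they can be solved in time $2^{O(\sqrt n)}$ on planar graphs of bounded degree.
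\end{lemma}
\begin{proof}
Label each node $v$ with a triple $(M(v),F(v),\alpha_v)$. Each of the first two entries is a neighbor of $v$ or ``none'', and $\alpha_v\in\{0,\pm1\}$. Impose the following constraints, each of which involves one node or the two ends of one edge.
\begin{itemize}
\item The pointers $M(\cdot)$ and $F(\cdot)$ are mutual, so they define matchings $M$ and $F$.
\item $\alpha_v=0$ if $v\notin V(M)$, and $\alpha_a+\alpha_b\ge\wt_M(a,b)$ on all edges, with equality on $M$.
\item $F\subseteq E(G_M)\setminus M$, and $F$ covers both ends or neither end of each edge of $M$.
\end{itemize}
By Theorem~\ref{thm:witness}, the matchings $M$ that occur are exactly the popular ones. If $F$ covers a node $v\notin V(M)$, then the component of $v$ in $M\cup F$ is an augmenting path in $G_M$. Conversely, the non-matching edges of any such path are a valid choice of $F$.

For \NSD, try all choices of a blocking edge and of the first and last edges of an augmenting path. Require the former to be blocking, and the latter two to lie in $F$ with their outer ends exposed in $M$. By Theorem~\ref{thm:char}, some choice succeeds exactly on yes-instances. For \MID, set $F=\emptyset$ and ask for all possible values of $|V(M)|$.

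By Lemma~\ref{lem:nested}, a node outside $V(D)$ is exposed in every popular matching. So it can lie on an augmenting path only as one of the chosen ends, and we may fix its label in advance. What remains is a system of constraints on the nodes and edges of $G[V(D)]$, with at most $3(\delta+1)^2$ labels per node. Standard dynamic programming over a tree decomposition~\cite[Chapter~7]{Cygan} solves it within the stated time, and can keep count of the matched nodes. The last assertion holds because planar graphs have treewidth $O(\sqrt n)$. \qed
\end{proof}

\begin{theorem}\label{thm:lists}
Let $d_A,d_B\in\{1,2,\dots,\infty\}$ bound the list lengths in $A$ and $B$. Then \NSD\ and \MID\ are polynomial if $\min\{d_A,d_B\}\le2$, and NP-complete otherwise.
\end{theorem}
\begin{proof}
Hardness follows from Theorem~\ref{thm:main}. Suppose $d_A\le2$. Each component of $G[V(D)]$ has a perfect matching, so half of its nodes lie in $A$, and it has at most as many edges as nodes. Hence it contains at most one cycle and has treewidth at most two. Now apply Lemma~\ref{lem:dp}. \qed
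\end{proof}

\subsection{The dichotomy for graph classes}

For \NSD\ and \MID, restricting the input to a class means restricting it to the bipartite members of that class.

\begin{theorem}\label{thm:classes}
Let $\mathcal G$ be a graph class that is closed under topological minors, or that is defined by finitely many forbidden subgraphs. Each of \NSD, \MID, \POP, and \DOM\ is polynomial on $\mathcal G$ if $\mathcal G$ has bounded treewidth, and NP-complete otherwise.
\end{theorem}
\begin{proof}
Suppose that the treewidth is bounded. Lemma~\ref{lem:dp} solves \NSD\ and \MID, and the algorithm of~\cite{FKPZ} solves \POP. We reduce \DOM\ to \POP\ with a variant of a gadget from~\cite{FKPZ}. For every node $v$, add seven private nodes with the lists
\begin{gather*}
u\colon u'\succ v,\qquad u'\colon u\succ u'',\qquad u''\colon u',\qquad d_0\colon d_1\succ v,\\
d_1\colon d_2\succ d_3\succ d_0,\qquad d_2\colon d_3\succ d_1,\qquad d_3\colon d_1\succ d_2,
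\end{gather*}
and append $u\succ d_0$ to the list of $v$. The treewidth remains bounded.

By (F1), a popular matching $N$ of the new graph matches $u$ and $u'$, and contains $(d_0,d_1)$ and $(d_2,d_3)$. Since $(d_1,d_3)$ is blocking, Theorem~\ref{thm:char}(iii) forces $v$ to be matched. So $N$ is determined by its restriction $M$ to $G$: it contains $(u,u')$ if $v\in V(M)$, and it contains $(v,u)$ and $(u',u'')$ otherwise.

For any matching $M$ of $G$, this extension $N$ preserves the weights of the edges of $G$. The edge $(v,d_0)$ has weight $-2$, and so does $(v,u)$ if $v\in V(M)$. If $v\notin V(M)$, then the matching edge $(v,u)$ leads to the blocking edge $(u,u')$. By Theorem~\ref{thm:char}, $N$ is popular if and only if $M$ is dominant.

Now suppose that the treewidth is unbounded. By Theorems~\ref{thm:main} and~\ref{thm:room}, it suffices to show that $\mathcal G$ contains all planar $g$-thin graphs for some $g$. This step is standard; see~\cite{JMOPPSL}. Every planar graph is a minor of a member of $\mathcal G$~\cite{RS86}, and a minor of maximum degree three is a topological minor. This settles the first kind of class.

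For the second kind, the same facts show that no forbidden subgraph is a disjoint union of paths and subdivided claws, since such a graph is contained in each of its subdivisions. So each forbidden subgraph has a cycle, a node of degree at least four, or two nodes of degree three in one component. For large $g$, no $g$-thin graph contains any of them. \qed
\end{proof}

\subsection{A lower bound in terms of treewidth}\label{sec:lower}

The algorithms above take time $n^{O(\omega)}$ for each fixed treewidth $\omega$. We show that the exponent must grow linearly.

\begin{theorem}\label{thm:tw}
Each of \NSD, \MID, \POP, and \DOM\ is W[1]-hard when parameterized by the treewidth $\omega$. Under ETH, none of them can be solved in time $f(\omega)n^{o(\omega)}$ for any computable function $f$.
\end{theorem}

We reduce from Multicolored Clique. The input is a graph with classes $V_1,\dots,V_q$, each identified with $\{1,\dots,d\}$, where $d\ge2$. The question is whether some clique meets every class. This problem is W[1]-hard in $q$, and under ETH it has no $f(q)d^{o(q)}$ algorithm~\cite[Chapters~13 and~14]{Cygan}.

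\smallskip
\noindent{\em Fans.}
A \emph{fan} is a path $b_1,a_1,b_2,\dots,a_{d-1},b_d$ together with an \emph{apex} $a\in A$ that is adjacent to all the $b_\theta$. Omitting the nonexistent nodes $a_0$ and $a_d$, the lists are
\[
a\colon b_1\succ\dots\succ b_d,\qquad a_\theta\colon b_{\theta+1}\succ b_\theta,\qquad b_\theta\colon a_\theta\succ a\succ a_{\theta-1}.
\]
A fan has one perfect matching for each \emph{position} $i\in\{1,\dots,d\}$, namely
\[
M_i=\{(a,b_i)\}\cup\{(a_\theta,b_\theta):\theta<i\}\cup\{(a_\theta,b_{\theta+1}):\theta\ge i\}.
\]

A fan is a block. Indeed, $M_1$ is $A$-best and $M_d$ is $B$-best, which gives (B1). Among the edges outside $M_i$, the edges $(a,b_\theta)$ and $(a_\theta,b_{\theta+1})$ with $\theta<i$ are preferred only by their end in $A$, and the others only by their end in $B$. This gives (B2). For (B3), orient $M_i$ from $A$ to $B$ and the other edges from $B$ to $A$. Every node reaches $a$, and from $a$ we reach $b_i$ and then the whole path. So the digraph is strongly connected.

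Say that a port in a fan \emph{tests} a statement about the position $i$ if its link is inactive exactly when the statement holds. We use two kinds of ports.
\begin{itemize}
\item For $0\le\theta<d$, the apex tests $i\le\theta$ by ranking the link between $b_\theta$ and $b_{\theta+1}$. For $\theta=0$ the link is ranked above $b_1$, so it is permanent.
\item For $1\le\theta<d$, the node $b_\theta$ tests $i>\theta$ by ranking the link between $a_\theta$ and $a$.
\end{itemize}
A \emph{mirrored fan} is a fan with the sides $A$ and $B$ exchanged.

\smallskip
\noindent{\em The network.}
For each class $V_p$, take a fan $F_p$ with position $i_p$ and a mirrored fan $F'_p$ with position $j_p$. The spine is $F_1\to F'_1\to\dots\to F_q\to F'_q$. There is a single switch $s$. We add the following rings; each of their links to a fan has its base in the ring.
\begin{itemize}
\item For each $p$ and each $1\le\theta<d$, add a ring $w_{p,\theta}$ tied to $s$. Link it to a port in $B$ testing $i_p>\theta$ and to a port in $A$ testing $j_p>d-\theta$.
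\item For each non-adjacent pair $\mu\in V_p$, $\nu\in V_{p'}$ with $p<p'$, add rings $x,r,y$ with $T(x,r,y)$, and tie $x$ and $y$ to $s$. Link $y$ to a port in $A$ testing $i_p\le\mu-1$, and $x$ to a port in $B$ testing $j_p\le d-\mu$. Link $r$ to a port in $A$ testing $i_{p'}\le\nu-1$ and to a port in $B$ testing $j_{p'}\le d-\nu$. These four ports are apexes.
\end{itemize}
As $d\ge2$, each ring has at most one permanent link with a fan. So (N1) and (N2) hold, and we have a spined network $W$. It is coherent because it has only one switch.

\begin{lemma}\label{lem:clique}
$W$ has a good configuration if and only if there is a multicolored clique.
\end{lemma}
\begin{proof}
Let $s$ be on and the spine at level $0$. A link between a ring and a port in $A$ is violated exactly when the ring has level $1$ and the tested statement is false. For a port in $B$, the same holds with level $-1$.

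The ring $w_{p,\theta}$ must have level $\pm1$, so its links can be satisfied if and only if $i_p>\theta$ or $j_p>d-\theta$. This holds for all $\theta$ if and only if
\begin{equation}\label{eq:sum}
i_p+j_p\ge d+1.
\end{equation}

Next consider the rings $x,r,y$ of a non-adjacent pair. If all four tested statements are false, their levels must be $(1,0,-1)$, which (\ref{eq:T}) forbids. If one statement is true, we can change the level of the corresponding ring and satisfy all the links. So a good configuration exists if and only if some positions satisfy (\ref{eq:sum}) for each $p$ and one of the four statements for each non-adjacent pair.

Given (\ref{eq:sum}), each of the four statements implies $(i_p,i_{p'})\ne(\mu,\nu)$. So such positions $i_1,\dots,i_q$ form a clique. Conversely, given a clique $i_1,\dots,i_q$, take $j_p=d+1-i_p$. The four statements then read $i_p<\mu$, $i_p>\mu$, $i_{p'}<\nu$, and $i_{p'}>\nu$, and one of them holds. \qed
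\end{proof}

\noindent{\em Proof of Theorem~\ref{thm:tw}.}
Use rings of length four, switches with eight nodes, links of length three, and $\lambda=3$. Different links may share an end. By Lemmas~\ref{lem:close}, \ref{lem:complete}, \ref{lem:sound}, and~\ref{lem:clique}, a multicolored clique exists if and only if $G(W)$ is a yes-instance of \NSD\ (or \MID), and if and only if $H(W)$ is a yes-instance of \POP\ (or \DOM). Both graphs have $O(q^2d^2)$ nodes.

Delete the $2q$ apexes, the switch $s$, the inner nodes of the spine links, and the $O(1)$ nodes outside $W$. This removes $O(q)$ nodes. Each remaining component has bounded size, or consists of the paths of $F_p$ and $F'_p$ joined by one piece of bounded size for each $w_{p,\theta}$. The piece for $\theta$ joins the node $b_\theta$ of $F_p$ to the node $b_{d-\theta}$ of $F'_p$. So the pieces are arranged like the rungs of a ladder, and the component has bounded treewidth. Hence both graphs have treewidth $O(q)$, and the theorem follows. \qed

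\end{document}
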